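\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\XX}{\mathbb X}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\axis}{\mathfrak L}
\newcommand{\resc}{\mathfrak r}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\lie}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\title{A short construction of the transition\\ from hyperbolic to anti de Sitter geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
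\maketitle

\begin{abstract}
We give short proofs of two theorems of Danciger: the regeneration of hyperbolic and anti de Sitter structures from a singular half-pipe structure, and the existence of such a transition on the unit tangent bundle of the $(2,m,m)$ triangle orbifold for $m\geq 5$. The holonomy representations come from a transverse intersection associated to a Heegaard splitting. The half-pipe structure on the unit tangent bundle is given by a formula over one hyperbolic square.
\end{abstract}

\section{Introduction}

Hyperbolic space $\HH^3$ and anti de Sitter space $\AdS^3$ are domains in $\RP^3$ with a hyperbolic plane in common. When either one is stretched transverse to that plane, it converges to \emph{half-pipe} space $\HP^3$. Danciger \cite{Dan13} introduced this geometry in order to continue a collapsing path of hyperbolic cone manifolds into $\AdS$ manifolds. We give new proofs of the two main theorems of his paper, with the same hypotheses and conclusions. The first provides examples.

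\begin{Theorem}[{\cite[Theorem 1.1]{Dan13}}]\label{thm:2mm}
For $m\geq5$, the unit tangent bundle $N$ of the hyperbolic $(2,m,m)$ triangle orbifold $S$ carries a continuous path $\mathscr P_t$, $|t|<\delta$, of real projective structures singular along a fixed knot. Up to conjugation, $\mathscr P_t$ is
\begin{itemize}
\item hyperbolic, with cone angle $2\pi-2\pi t$, if $t>0$;
\item anti de Sitter, with a tachyon of mass $2\pi t$, if $t<0$.
\end{itemize}
Both the hyperbolic and the $\AdS$ structures collapse to $S$ as $t\to0$.
\end{Theorem}

In \cite{Dan13}, the half-pipe structure $\mathscr P_0$ is assembled from two polyhedra, by solving a system of equations for the gluing maps and then locating the singular lines in the faces. We instead tile $\HH^2$ by squares and write down charts directly on $T^1\HH^2$. The singularity can be read off from the formula. Only one cycle condition arises, at a vertex of the tiling, and it follows from symmetry.

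\subsection{Regenerating cones and tachyons}

The second theorem turns a half-pipe structure into a transition.

\begin{Theorem}[{\cite[Theorem 1.2]{Dan13}}]\label{thm:regen}
Let $\Sigma$ be a knot in a closed orientable three-manifold $N$, and put $M=N\setminus\Sigma$. Let $\mathscr H$ be a half-pipe structure on $N$ with infinitesimal cone angle $-\omega<0$ along $\Sigma$, whose holonomy has linear part $\rho_0\colon\pi_1M\to \mathrm O(2,1)$. If $H^1(\pi_1M,\so(2,1)_{\Ad\rho_0})\cong\RR$, then $\mathscr H=\mathscr P_0$ for a continuous path $\mathscr P_t$, $|t|<\delta$, of projective structures singular along $\Sigma$. Up to conjugation, $\mathscr P_t$ is
\begin{itemize}
\item hyperbolic, with cone angle $2\pi-\omega t$, if $t>0$;
\item anti de Sitter, with a tachyon of mass $\omega t$, if $t<0$.
\end{itemize}
\end{Theorem}

The hypothesis forces the twisted $H^1$ of the \emph{closed} manifold $N$ to vanish. Choose a Heegaard splitting of $N$ in which $\Sigma$ is the core of a handle. The representation spaces of the two handlebodies then meet transversely at $\rho_0$. Giving the meridian a small rotation or boost moves one of them slightly, so they still meet. This argument runs in $\mathrm{SO}(3,1)$ and in $\mathrm{SO}(2,2)$ without change, and its parameter is the cone angle or the mass itself. It replaces the study of the representation varieties of $M$ and $\partial M$, their complexification, and the description of the isometry groups over three different algebras.

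\subsection{Earlier work}

The models and the rescaling in Section~\ref{s:prelim} are Danciger's, as is the plan of deforming the holonomy of a half-pipe structure. Formula~\eqref{eq:tube} is a normalized version of his interpolation by real powers of the peripheral holonomy, and the fiber length used in Section~\ref{s:example} is the one in his example. Later transitions have been built from ideal tetrahedra \cite{Dan14}, polytopes \cite{RS22}, and doubled convex cores \cite{Dia23}. We know of no previous proof of the two theorems above by a route other than Danciger's.

Regeneration of hyperbolic structures was studied by Hodgson \cite{Hod86}, Heusener--Porti--Su\'arez \cite{HPS01}, and Porti \cite{Por13}. The argument closest to ours is Porti's for orbifolds fibering over a triangle \cite[\S2]{Por13}. It also starts from vanishing of the cohomology of the closed space, but continues with obstruction theory and Artin's approximation theorem. The cohomological criterion for transversality is familiar from Casson's invariant \cite{AM90}, and our perturbation is of the kind used in gauge theory under the name of holonomy perturbation \cite{Flo88}. Patching developing maps is the usual proof of the Ehresmann--Thurston principle; see \cite{BG04}. Regarding half-pipe charts as functions modulo linear functions is the co-Minkowski point of view of \cite{BF20}.

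\bigskip
\noindent{\bf Organization of the paper.} Section~\ref{s:prelim} defines the geometries and their singularities. Section~\ref{s:regen} proves Theorem~\ref{thm:regen}, and Section~\ref{s:example} proves Theorem~\ref{thm:2mm}. No result of \cite{Dan13} is assumed.

\section{Preliminaries}\label{s:prelim}

\subsection{The three geometries as domains in $\RP^3$}

Let
\[
q_t=-x_0^2+x_1^2+x_2^2+t|t|\,x_3^2,\qquad \XX_t=\{q_t<0\}\subset\RP^3 .
\]
Thus $\XX_1=\HH^3$, $\XX_{-1}=\AdS^3$ and $\XX_0=\HP^3$. For $t\neq0$ put $G_t=\mathrm{SO}(q_t)$. The map $\resc_t=\diag(1,1,1,1/|t|)$ carries $(\XX_{\pm1},G_{\pm1})$ to $(\XX_t,G_t)$, where $\pm$ is the sign of $t$.

Regard $\HH^2$ as the upper hyperboloid in $\RR^{2,1}$, and identify $\HH^2\times\RR$ with $\XX_0$ by $(x,h)\mapsto[x:h]$. The orientation preserving half-pipe group $G_0$ consists of the matrices
\[
\begin{pmatrix}A&0\\ v&\det A\end{pmatrix},\qquad A\in\operatorname{Isom}\HH^2\subset\mathrm O(2,1),\quad v\in V,
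\]
where $V$ is the space of linear functions on $\RR^{2,1}$. The \emph{linear part} of this matrix is $A$. We identify it with $\diag(A,\det A)$, which lies in every $G_t$. The elements with trivial linear part are the \emph{vertical translations} $(x,h)\mapsto(x,h+v(x))$, and $A$ conjugates them by $v\mapsto(\det A)\,vA^{-1}$. With this action, $V\cong\Lambda^2\RR^{2,1}\cong\so(2,1)$. Taking the upper left block and the bottom row of a matrix splits the Lie algebra of $G_{\pm1}$, as an $\operatorname{Isom}\HH^2$-module, into
\begin{equation}\label{eq:split}
\lie_{\pm1}\cong V\oplus V .
\end{equation}

A path of $\XX_t$-structures is \emph{continuous} if it has developing maps $D_t$ that vary continuously in the $C^1$ topology on compact sets. For $t\ne0$, the conjugate hyperbolic or $\AdS$ structure has developing map $\resc_t^{-1}D_t$. As $t\to0$ these maps converge to the $\HH^2$-component of $D_0$, which defines a transversely hyperbolic foliation. When this foliation is a Seifert fibration over a hyperbolic orbifold $S$, we say, as in \cite{Dan13}, that the structures \emph{collapse to $S$}.

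\subsection{Cone singularities and tachyons}

Let $\axis$ be the geodesic $x_2=x_3=0$ of $\XX_t$. Let $T(d)$ be translation by $d$ along $\axis$, acting on $(x_0,x_1)$ only. Let $\varepsilon=\diag(1,1,-1,-1)$, and let $R_t(s)$ act on $(x_2,x_3)$ only, by $\exp(sJ_t)$, where
\[
J_t=\begin{pmatrix}0&-t|t|\\1&0\end{pmatrix}.
\]
These elements of $G_t$ commute. The map $R_1(s)$ is a rotation by $s$, the map $R_{-1}(s)$ is a boost by $s$, and $R_0(s)$ is vertical translation by $sx_2$. For $t\neq 0$,
\begin{equation}\label{eq:rot}
\resc_t\,R_{\pm1}(|t|s)\,\resc_t^{-1}=R_t(s).
\end{equation}

Fix $\omega>0$ and assume $\omega|t|\leq1$. Let $W_t=\XX_t\cap\{|x_0|>|x_1|\}$, a neighborhood of $\axis$. Remove from $W_t$ the planes $R_t(s)\{x_3=0\}$ with $|s|<\omega/4$, keeping $\axis$ itself. Two wedges remain. Glue the boundary plane $s=-\omega/4$ to the boundary plane $s=\omega/4$ by $R_t(\omega/2)$, and call the result $C_t(\omega)$.

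Equivalently, $C_t(\omega)\setminus\axis$ is the quotient of the universal cover of $W_t\setminus\axis$ by
\begin{equation}\label{eq:turn}
\text{one full positive turn about $\axis$, followed by $R_t(-\omega)$,}
\end{equation}
where $R_t$ is lifted as a flow. Indeed, the two wedges placed side by side form a fundamental domain.

\begin{Definition}
An $\XX_t$-structure on $M=N\setminus\Sigma$ has a \emph{singularity of type $C_t(\omega)$} along $\Sigma$ if each point of $\Sigma$ has a neighborhood isomorphic to a neighborhood of a point of $\axis$ in $C_t(\omega)$.
\end{Definition}

By \eqref{eq:rot}, this is a cone singularity of angle $2\pi-\omega t$ for $t>0$, and a tachyon of mass $-\omega|t|=\omega t$ for $t<0$. For $t=0$ it is an infinitesimal cone singularity of angle $-\omega$. These are the local models described in \cite[\S\S2 and 4.2]{Dan13}; as is customary for cone manifolds, we take the models as the definition.

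Give the solid torus coordinates $y\in\RR/\ZZ$, $0\le r<r_0<1$ and $\theta\in\RR/2\pi\ZZ$, with $(r,\theta)$ polar. Let $\mu$ and $\lambda$ be the loops in the $\theta$ and $y$ directions. Put $u(\theta)=(\cos\theta,\omega\sin\theta)$.

\begin{Lemma}\label{lem:tube}
For $d>0$, $b\in\RR$ and $j\in\{0,1\}$, the formula
\begin{equation}\label{eq:tube}
E(y,r,\theta)=T(dy)\,R_t\Bigl(by-\frac{\omega\theta}{2\pi}\Bigr)\bigl(1,\,0,\,r\,u(\theta+j\pi y)\bigr)
\end{equation}
develops an $\XX_t$-structure on the solid torus, with a singularity of type $C_t(\omega)$ along the core and with holonomy
\[
\mu\mapsto R_t(-\omega),\qquad \lambda\mapsto T(d)R_t(b)\varepsilon^j .
\]
Every oriented half-pipe structure with a singularity of type $C_0(\omega)$ along a knot has this form near the knot.
\end{Lemma}

\begin{proof}
The holonomy is immediate from the formula, and $[E]\in W_t$ since $r<1$ and $\omega|t|\le1$. Write $E=(\cosh dy,\sinh dy,w)$ and $\theta'=\theta+j\pi y$. Then
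\[
\det(\partial_rw,\partial_\theta w)=r\det\Bigl(u,\,u'-\frac{\omega}{2\pi}J_tu\Bigr)
=r\omega\Bigl(1-\frac{\cos^2\theta'+t|t|\omega^2\sin^2\theta'}{2\pi}\Bigr)>0 .
\]
So $[E]$ is a local diffeomorphism for $r>0$. For fixed $y$, as $\theta$ increases by $2\pi$, the ray through $w$ turns monotonically across one fundamental domain of \eqref{eq:turn}. Hence $E$ identifies the cylinder $\RR\times\{r<r_0\}$ with a neighborhood of $\axis$ in $C_t(\omega)$.

For the last statement, the elements of $G_0$ preserving the oriented line $\axis$ are the $T(d)R_0(b)\varepsilon^j$, and a full turn acts on $C_0(\omega)$ as $R_0(\omega)$. So a change of local model preserving the orientations of the space and of the axis is the restriction of a global automorphism $T(d)R_0(b)\varepsilon^j$ of $C_0(\omega)$, with $\varepsilon$ lifted as a positive half-turn. Continue a local model once around the knot. This identifies a neighborhood of the knot with a neighborhood of the core in the quotient of $C_0(\omega)$ by one such automorphism, with $d>0$. That neighborhood is parametrized by \eqref{eq:tube}.
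\end{proof}

\section{Regeneration of singular structures}\label{s:regen}

Throughout this section $N$ is closed, connected and oriented, $M=N\setminus\Sigma$, and $\mathscr H$ is a half-pipe structure with a singularity of type $C_0(\omega)$ along the knot $\Sigma$. Lemma~\ref{lem:tube} provides a tube $U$ about $\Sigma$, with parameters $d_0,b_0,j$. Choose the developing map $D\colon\widetilde M\to\HH^2\times\RR\subset\RR^4$ to agree projectively with \eqref{eq:tube} on one lift of $U\setminus\Sigma$. Let $\sigma_0\colon\pi_1M\to G_0$ be its holonomy and $\rho_0$ the linear part. Then $\rho_0(\lambda)=T(d_0)\varepsilon^j$ and $\rho_0(\mu)=1$, so $\rho_0$ factors through $\pi_1N$. All cohomology is twisted by $\rho_0$.

\subsection{Deforming the developing map}

\begin{Proposition}\label{prop:dev}
Let $\sigma_t\colon\pi_1M\to G_t$ be a continuous path of representations through $\sigma_0$ such that
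\[
\sigma_t(\mu)=R_t(-\omega),\qquad \sigma_t(\lambda)=T(d_t)R_t(b_t)\varepsilon^j,
\]
with $d_t,b_t$ continuous. For small $|t|$, these are the holonomies of a continuous path of $\XX_t$-structures through $\mathscr H$, with singularities of type $C_t(\omega)$ along $\Sigma$.
\end{Proposition}

\begin{proof}
Cover $M$ by $U_0=U\setminus\Sigma$ and finitely many open balls $U_1,\dots,U_n$, the balls lying in a compact set $K\subset M$. Let $\chi_i$ be a subordinate partition of unity. Define a $\sigma_t$-equivariant map $F^i_t$ from the preimage of $U_i$ in $\widetilde M$ to $\RR^4$ by prescribing it on one component. For $i\geq1$ use $D$. For $i=0$ use \eqref{eq:tube} with parameters $d_t,b_t,j$ on the chosen lift; this is consistent with the peripheral holonomy. Set
\[
D_t=\Bigl[\,\sum_i\chi_iF^i_t\,\Bigr].
\]
Each $F^i_0$ is a positive multiple of $D$, so $D_0=[D]$. The sum is $\sigma_t$-equivariant, and it varies continuously in $t$, with all derivatives, on compact sets. Hence over $K$, for small $|t|$, the map $D_t$ is a local diffeomorphism into $\XX_t$. Over $M\setminus K$ it equals $[F^0_t]$, and Lemma~\ref{lem:tube} applies.
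\end{proof}

\subsection{Deforming the holonomy}

\begin{Lemma}\label{lem:H0}
$H^0(\pi_1N,V)=0$.
\end{Lemma}

\begin{proof}
Suppose $v\neq0$ is invariant. Composing $|v|$ with the local projections from $N$ to $\HH^2$ gives a well-defined continuous function on $N$. These projections are open maps, also along $\Sigma$. At a maximum we therefore find a positive local maximum of $|v|$ on $\HH^2$. This is impossible, because $v''=v$ along unit speed geodesics.
\end{proof}

\begin{Proposition}\label{prop:rep}
Suppose $H^1(\pi_1N,V)=0$. Fix a sign, and write $G=G_{\pm1}$ and $R=R_{\pm1}$. There is a smooth path of representations $\rho_s\colon\pi_1M\to G$ through $\rho_0$ such that
\[
\rho_s(\mu)=R(-\omega s),\qquad \rho_s(\lambda)\in\mathcal A:=\{T(d)R(b)\varepsilon^j: d,b\in\RR\}.
\]
\end{Proposition}

\begin{proof}
By \eqref{eq:split} and Lemma~\ref{lem:H0}, $H^0(\pi_1N,\lie)=H^1(\pi_1N,\lie)=0$. So the space of cocycles $Z^1(\pi_1N,\lie)$ has dimension $\dim G=6$.

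Triangulate $N$ with $\Sigma$ in the one-skeleton. A regular neighborhood $H$ of the one-skeleton and the closure $H'$ of its complement are handlebodies, with common boundary $F$ of some genus $g$. After sliding handles, $H$ is the boundary connected sum of a tube about $\Sigma$ and $g-1$ other solid tori. Choose standard generators $a_i,b_i$ of $\pi_1F$ accordingly, so that the $b_i$ bound discs in $H$ and $a_1,b_1$ represent $\lambda,\mu$. By van Kampen's theorem,
\begin{equation}\label{eq:vk}
\pi_1M=\pi_1H'/\langle\!\langle b_2,\dots,b_g\rangle\!\rangle,\qquad
\pi_1N=\pi_1H'/\langle\!\langle b_1,\dots,b_g\rangle\!\rangle .
\end{equation}

The space $\mathscr R_F=\Hom(\pi_1F,G)$ is a fiber of the product of commutators $G^{2g}\to G$. The cokernel of the differential of this map at $\rho_0$ is $H^2(F,\lie)$, which is dual to $H^0(F,\lie)$; see \cite[\S1]{Gol84}. It vanishes because $\pi_1F\to\pi_1N$ is onto. Thus $\mathscr R_F$ is a manifold of dimension $12g-6$ near $\rho_0$, with tangent space $Z^1(\pi_1F,\lie)$. It contains the submanifolds $\mathscr R_H=\Hom(\pi_1H,G)$ and $\mathscr R_{H'}=\Hom(\pi_1H',G)$, each a copy of $G^g$. Their tangent spaces at $\rho_0$ intersect in $Z^1(\pi_1N,\lie)$, so they span a space of dimension $6g+6g-6$. Hence $\mathscr R_H$ and $\mathscr R_{H'}$ are transverse at $\rho_0$.

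Now define $\Phi_s\colon G\times\mathcal A\times G^{g-1}\to\mathscr R_F$ by sending $(k,c_1,\dots,c_g)$ to
\[
a_1\mapsto kc_1k^{-1},\qquad b_1\mapsto kR(-\omega s)k^{-1},\qquad a_i\mapsto c_i,\quad b_i\mapsto1\quad(i\geq2).
\]
This is a representation, since the images of $a_i$ and $b_i$ commute for every $i$. The map $\Phi_0$ takes values in $\mathscr R_H$ and sends $p=(1,\rho_0(a_1),\dots,\rho_0(a_g))$ to $\rho_0$.

Moreover $\Phi_0$ is a submersion to $\mathscr R_H$ at $p$. To see this, write elements of $\lie$ in $2\times2$ blocks. Varying $c_1$ moves $kc_1k^{-1}$ in all block diagonal directions. Varying $k$ moves it by the image of $1-\Ad\rho_0(\lambda)$. This image contains all off-diagonal directions, because there $\Ad\rho_0(\lambda)$ has eigenvalues $(-1)^je^{\pm d_0}\neq1$.

So $\Phi_0$ is transverse to $\mathscr R_{H'}$ at $p$. The implicit function theorem gives a smooth path $p(s)$ through $p$ with $\Phi_s(p(s))\in\mathscr R_{H'}$. By \eqref{eq:vk}, these representations factor through $\pi_1M$. Conjugating by $k(s)^{-1}$ gives $\rho_s$.
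\end{proof}

\subsection{Proof of the regeneration theorem}

We first prove Theorem~\ref{thm:regen} in the form that will be used in Section~\ref{s:example}.

\begin{Theorem}\label{thm:closed}
If $H^1(\pi_1N,V)=0$, then $\mathscr H$ lies on a continuous path of $\XX_t$-structures, $|t|<\delta$, with singularities of type $C_t(\omega)$ along $\Sigma$.
\end{Theorem}

\begin{proof}
Fix a sign and take $\rho_s$ from Proposition~\ref{prop:rep}. For $t$ of that sign put $\sigma'_t=\resc_t\,\rho_{|t|}\,\resc_t^{-1}$. Conjugation by $\resc_t$ divides the lower left $1\times3$ block by $|t|$ and multiplies the upper right block by $|t|$. These blocks of $\rho_s$ are smooth in $s$ and vanish at $s=0$. So $\sigma'_t$ converges, as $t\to0$, to a representation $\sigma'_0$ into $G_0$ with linear part $\rho_0$. By \eqref{eq:rot},
\[
\sigma'_t(\mu)=R_t(-\omega),\qquad \sigma'_t(\lambda)=T(d_t)R_t(b'_t)\varepsilon^j,
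\]
with $d_t$ and $b'_t$ continuous up to $t=0$.

The representations $\sigma_0$ and $\sigma'_0$ have the same linear part, so they differ by a cocycle with values in $V$. This cocycle vanishes on $\mu$. It therefore descends to $\pi_1N$, where it is a coboundary. In other words, $\sigma_0=n\sigma'_0n^{-1}$ for a vertical translation $n$. For both $\sigma_0(\lambda)$ and $\sigma_0'(\lambda)$, the eigenvectors with eigenvalues $e^{\pm d_0}$ span $\axis$. Hence $n$ preserves $\axis$, that is, $n=R_0(c)$ for some $c$. In particular $b_0'=b_0$.

Put $\sigma_t=R_t(c)\,\sigma'_t\,R_t(-c)$. This leaves the peripheral holonomy unchanged, and now $\sigma_t\to\sigma_0$. Do this for both signs and apply Proposition~\ref{prop:dev}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regen}]
Since $\pi_1M\to\pi_1N$ is onto, $H^1(\pi_1N,V)$ injects into $H^1(\pi_1M,V)\cong\RR$. Every cocycle representing a class in the image vanishes on $\mu$, because $\rho_0(\mu)=1$. But the cocycle $\sigma_0\rho_0^{-1}$ takes the value $-\omega x_2\neq0$ on $\mu$. The image is thus a proper subspace, so $H^1(\pi_1N,V)=0$ and Theorem~\ref{thm:closed} applies.
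\end{proof}

\section{A transition over the $(2,m,m)$ triangle orbifold}\label{s:example}

To prove Theorem~\ref{thm:2mm} we construct a singular half-pipe structure on $N$, and then check the hypothesis of Theorem~\ref{thm:closed}.

\subsection{The tiling and the knot}

As $m\geq5$, the plane $\HH^2$ is tiled by regular quadrilaterals with angles $2\pi/m$, which we call \emph{squares}. The diagonals cut the squares into triangles with angles $\pi/2,\pi/m,\pi/m$. Let $\Gamma$ be the orientation preserving subgroup of the group generated by reflections in the sides of such a triangle. Then $\Gamma$ preserves the tiling, $S=\HH^2/\Gamma$, and $N=T^1\HH^2/\Gamma$.

A \emph{midline} is the perpendicular bisector of a side of a square. It runs through an infinite row of squares, joining midpoints of opposite sides. Let $\widehat\Sigma\subset T^1\HH^2$ be the set of unit vectors tangent to midlines, a closed one-dimensional submanifold. The two triangles adjacent to a side of a square form a fundamental domain for $\Gamma$. So $\Gamma$ is transitive on these sides, and hence on midlines. The half-turn about the center of a square belongs to $\Gamma$ and reverses the midlines through that point. Therefore $\Sigma=\widehat\Sigma/\Gamma$ is connected; it is a knot in $N$.

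\subsection{The building block}

Let $Q$ be a square. Choose positively oriented orthonormal coordinates on $\RR^{2,1}$ in which $Q$ has center $(1,0,0)$ and midlines $x_1=0$ and $x_2=0$. There are four choices, related by quarter turns. The \emph{right side} of $Q$ is the side contained in $x_1>0$. The corners of $Q$ are proportional to $(a,\pm1,\pm1)$ for a constant $a>\sqrt2$, so
\[
f=ax_0-|x_1|-|x_2|
\]
is a fixed positive multiple of the hyperbolic cosine of the distance to the nearest corner. Taken over all squares, this defines a positive continuous function $f$ on $\HH^2$, invariant under the symmetries of the tiling. Near a vertex, $f$ is linear. In a two-sided neighborhood of the right side of $Q$, the function $f+|x_2|=ax_0-x_1$ is linear.

The fiber over $x$ will have length $2\pi f(x)$. We need an angular coordinate on the fibers.

\begin{Lemma}\label{lem:angle}
There are a constant $\tau$ and a continuous map $\psi\colon T^1Q\to\RR/2\pi\ZZ$, which on each fiber is the counterclockwise angle from some unit vector, such that:
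\begin{enumerate}
\item[(a)] $\psi=0$ on vectors pointing to the right along the midline $x_2=0$;
\item[(b)] the positive quarter turn of $Q$ adds $\pi/2$ to $\psi$;
\item[(c)] over the right side, $\psi=\varphi+\tau x_2/f$, where $\varphi$ is the angle from the outward normal.
\end{enumerate}
\end{Lemma}

\begin{proof}
Center $Q$ in the Poincar\'e disc, with its midlines on the coordinate axes, and let $\arg$ denote Euclidean direction. Along the right side let $\nu$ be the outward normal, and take the continuous branch of $\arg\nu$ that vanishes at the midpoint. Both $\arg\nu$ and $x_2/f$ are odd under $x_2\mapsto-x_2$, and $x_2/f$ is nonzero at the endpoints. So we may choose $\tau$ such that
\[
\eta=\tau x_2/f-\arg\nu
\]
vanishes at both endpoints. It also vanishes at the midpoint. Extend $\eta$ continuously to $\partial Q$ by quarter turns, and to $Q$ by $\eta(sz)=s\,\eta(z)$ for $z\in\partial Q$ and $0\leq s\leq1$. Take $\psi=\arg+\eta$.
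\end{proof}

Over $Q$, the set $\widehat\Sigma$ is $\{x_2=0,\ \psi\in\pi\ZZ\}\cup\{x_1=0,\ \psi\in\frac\pi2+\pi\ZZ\}$.

\subsection{The singular half-pipe structure}

\begin{Proposition}\label{prop:hp}
The manifold $N$ has a half-pipe structure with a singularity of type $C_0(2\pi)$ along $\Sigma$, whose transversely hyperbolic foliation is the fibration $N\to S$.
\end{Proposition}

\begin{proof}
We define a family of local functions $h$ on $T^1\HH^2\setminus\widehat\Sigma$, called \emph{heights}. They will be continuous and strictly increasing along fibers, and any two will differ locally by an element of $V$. If $x$ denotes the base point, the maps $(x,h)$ are then local homeomorphisms to $\HH^2\times\RR$, and they form a half-pipe atlas. The family will be invariant under the orientation preserving symmetries of the tiling, so the atlas descends to $N\setminus\Sigma$.

\medskip\noindent\emph{Over a square.} The heights are the functions
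\begin{equation}\label{eq:height}
h=f\psi+\alpha|x_2|+\beta|x_1|+v,\qquad v\in V .
\end{equation}
Here $\psi$ is a continuous real branch, and $\alpha\in\frac\pi2+\pi\ZZ$ and $\beta\in\pi\ZZ$ are constants such that, on the domain of $h$,
\[
|\psi-\alpha|<\tfrac\pi2\ \text{ wherever }x_2=0,\qquad |\psi-\beta|<\tfrac\pi2\ \text{ wherever }x_1=0 .
\]
Such constants exist near every point outside $\widehat\Sigma$. For a given branch, $\alpha$ is determined near a point with $x_2=0$, while near any other point $|x_2|$ is linear. The same holds for $\beta$ and $x_1$. Adding one constant $c$ to all of $\psi,\alpha,\beta$ changes $h$ by the linear function $cax_0$. With $c\in2\pi\ZZ$, this shows that any two heights differ locally by an element of $V$. With $c=\pi/2$ and property (b), it shows that the quarter turn preserves the family, exchanging the roles of $\alpha$ and $\beta$.

\medskip\noindent\emph{Across a side.} Let $Q'$ be the right-hand neighbor of $Q$. Transport coordinates to $Q'$ by translation along the midline $x_2=0$; this leaves the function $x_2$ unchanged. Let $\psi'$ be the resulting angular coordinate. By (b) and (c), over the common side we have $\psi=\varphi+\tau x_2/f$ and $\psi'=\varphi-\tau x_2/f$, with the same $\varphi$. So $\psi$ extends continuously over $Q'$ by the rule
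\begin{equation}\label{eq:side}
f\psi=f\psi'+2\tau x_2 .
\end{equation}
Near the open side, declare the heights to be $f\psi+\alpha|x_2|+v$, with the same condition on $\alpha$ as before. They restrict to heights over both squares, since $2\tau x_2$ is linear and $\psi=\psi'$ over the midline.

The half-turn about the midpoint of the side pulls $\psi$ back to $\psi+\pi-2\tau x_2/f$. It therefore pulls $f\psi+\alpha|x_2|$ back to
\[
f\psi+(\alpha-\pi)|x_2|+\pi(f+|x_2|)-2\tau x_2 .
\]
This is again a height, since $f+|x_2|$ is linear here. So the definition is symmetric in $Q$ and $Q'$.

\medskip\noindent\emph{Around a vertex.} Let $\xi$ be a unit vector at a vertex $p$, and let $Q_i$, $i\in\ZZ/m$, be the squares at $p$ in cyclic order. On each $Q_i$ choose an angular coordinate and a real branch $\psi_i$ of it near $\xi$. No midline passes through $p$, so $f\psi_i$ is a height over $Q_i$. By \eqref{eq:side} it continues into $Q_{i+1}$ as
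\[
f\psi_{i+1}+v_i,\qquad v_i=2\tau n_i+c_if\in V,
\]
where $c_i$ is a constant and $n_i$ is the coordinate $x_2$ used for this crossing. The rotation by $2\pi/m$ about $p$ permutes the $n_i$ and preserves $f$. Hence the linear function $\sum v_i$ is invariant under this rotation, and so is a multiple of $f$ near $p$. On the other hand, continuity at $\xi$ gives
\[
v_i(p)=f(p)\bigl(\psi_i(\xi)-\psi_{i+1}(\xi)\bigr),
\]
so $\sum v_i$ vanishes at $p$. Thus $\sum v_i=0$. The continuation closes up to a continuous function near $\xi$, strictly increasing along fibers. This function and its sums with elements of $V$ are the heights near $\xi$.

\medskip\noindent\emph{Along the singular locus.} For a suitable square and coordinates, a given point of $\widehat\Sigma$ has $x_2=0$ and $\psi=0$, and lies over the interior or the right side of the square. Near this point, take $\beta=0$ and $\alpha=\pm\pi/2$:
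\[
h_\pm=f\psi\pm\tfrac\pi2|x_2| .
\]
The function $h_\pm$ is a height near each point of $\{\pm\psi\geq0\}\setminus\widehat\Sigma$, and $(x,h_\pm)$ locally identifies $\{\pm\psi\geq0\}$ with the wedge $\pm x_3\geq\frac\pi2|x_2|$. The transition is $h_+=h_-+\pi x_2$ for $x_2>0$, and $h_-=h_++\pi x_2$ for $x_2<0$. So the two wedges are glued by $R_0(\pi)$, which is the definition of $C_0(2\pi)$.
\end{proof}

The heights are only asserted to be continuous. The atlas and the tube of Lemma~\ref{lem:tube} define their own smooth structure on $N$, and we work with that one. Nothing is lost, since homeomorphic smooth three-manifolds are diffeomorphic \cite{Mun60}.

\subsection{Regeneration}

The linear part $\rho_0$ of the holonomy is the projection $\pi_1N\to\Gamma$. What remains is the classical infinitesimal rigidity of triangle groups.

\begin{Lemma}\label{lem:rigid}
$H^1(\pi_1N,V)=0$.
\end{Lemma}

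\begin{proof}
The kernel of $\rho_0$ is generated by the class $c$ of a regular fiber, which is central. For a cocycle $z$, the identity $z(\gamma c)=z(c\gamma)$ says that $z(c)$ is invariant. So $z(c)=0$ by Lemma~\ref{lem:H0}, and $z$ descends to $\Gamma$.

The group $\Gamma$ has generators $\gamma_1,\gamma_2$ such that $\gamma_1$, $\gamma_2$ and $\gamma_3=\gamma_1\gamma_2$ are rotations of finite order about three distinct points. As $\gamma_i$ has finite order, $z(\gamma_i)$ lies in $P_i=(1-\gamma_i)V$, the plane of functions vanishing at the center of $\gamma_i$. Thus $z$ is determined by a pair $(z_1,z_2)\in P_1\times P_2$ satisfying $z_1+\gamma_1z_2\in P_3$. This condition is nontrivial, because $P_1+\gamma_1P_2=\gamma_1(P_1+P_2)=V$. So the space of cocycles has dimension at most $3$. The space of coboundaries has dimension $3$ by Lemma~\ref{lem:H0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2mm}]
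By Lemma~\ref{lem:rigid}, Theorem~\ref{thm:closed} applies to the structure of Proposition~\ref{prop:hp}, with $\omega=2\pi$. It gives a continuous path $\mathscr P_t$ with the stated cone angles and masses. The hyperbolic and $\AdS$ developing maps $\resc_t^{-1}D_t$ converge to the $\HH^2$-component of $D_0$. This is the base point map, which develops the fibration $N\to S$. So both families collapse to $S$.
\end{proof}

\end{document}
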